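\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[2]{\medskip\noindent\underline{\emph{Step #1:}} #2\par\smallskip}

\title{Uniqueness and almost global attractivity of the stable limit cycle in the hypercycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The hypercycle of Eigen and Schuster describes $n$ self-replicating species, each of which catalyzes the replication of the next one around a ring. For $n\ge5$ the coexistence equilibrium is unstable, and Hofbauer, Mallet-Paret and Smith proved in 1991 that a stable periodic orbit exists. We prove that, for every $n\geq5$ and all positive rate constants, the stable periodic orbit is unique, is hyperbolic, and attracts almost every positive initial condition. We also characterize its basin of attraction in terms of sign variations. The proof uses an invariant cone of rank two, inside which the equilibrium repels, and shows that every periodic orbit in this cone is linearly stable. We apply the result to describe the phase relations between the species, and to show that each integer $n\ge5$ is the period of a slowly oscillating solution of Wright's delay equation for exactly one value of the parameter.
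\end{abstract}

\section{Introduction}

A molecule that replicates with errors can preserve only a limited amount of information. Several molecules can carry more, but only if competition does not eliminate all but one of them. To explain how early replicators may have overcome this obstacle, \citet{ES79} proposed the \emph{hypercycle}, a ring of species in which each member catalyzes the replication of its successor. The relative concentrations satisfy
\begin{equation}\label{eq:hyper}
\dot x_i=x_i\big(k_ix_{i-1}-\Phi(x)\big),\qquad \Phi(x):=\sum_{j=1}^n k_jx_jx_{j-1},
\end{equation}
where $k_i>0$ and indices are taken modulo $n$. This system has become a standard model of cooperation and a basic example in evolutionary game dynamics \citep[Chapter~12]{HS98}.

Its behavior depends on the length of the ring. For $n\le4$ all positive solutions converge to an equilibrium, whereas for $n\ge5$ this equilibrium is unstable \citep{SSW78}. No species ever dies out \citep{SSW79}, and simulations of long hypercycles show a single stable oscillation. The closest rigorous result is due to \citet{HMS91}. They proved that every positive solution converges to the equilibrium or to a periodic orbit, and that for $n\geq 5$ at least one periodic orbit is asymptotically stable. This leaves open whether several stable oscillations can coexist, that is, whether the long-term behavior of a typical solution depends on its initial condition. Recent accounts such as \citet{BDY26} record existence, and we are not aware of a proof of uniqueness for any $n\ge5$.

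Here we settle this question for all $n\ge5$ and all rate constants. There is exactly one stable periodic orbit. It is hyperbolic, and it attracts all positive initial conditions outside a countable union of submanifolds of codimension at least two.

Our starting point is an idea of \citet{KGM25}, who studied strongly $2$-cooperative systems. The vectors with few sign variations form an invariant cone of rank two, on which the projection onto the two dominant eigendirections controls the norm. If both directions are unstable, then solutions in the cone stay away from the equilibrium, and a Poincar\'e--Bendixson theorem makes \emph{all} of them converge to periodic orbits. System~\eqref{eq:hyper} is not $2$-cooperative, but the argument can be carried out for the logarithms of the ratios of neighboring concentrations. The resulting cone is still connected after its vertex is removed. Uniqueness in the cone therefore follows if every periodic orbit in it is asymptotically stable.

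Proving this stability is our main technical contribution. A periodic orbit in the cone is a rotating wave, and its profile is a solution of period $n$ of the delay equation of \citet{Wr55}. Two solutions of the variational equation are explicit. A further Floquet multiplier of modulus at least one would produce an adjoint solution that is orthogonal to both and has only two sign variations. We rule this out using estimates on the profile that hold for all $n\geq5$.

Several tools come from earlier work. The transformation of~\eqref{eq:hyper} into a monotone cyclic feedback system is due to \citet{HMS91}, and the use of planar projections is due to \citet{MS90}. Relations between delay equations and cyclic ODEs go back to \citet{KY74}. The strategy of proving uniqueness by showing that all candidate orbits are stable was used for delay equations by \citet{Xie93}. For Wright's equation, \citet{Ja19} completed a computer-assisted proof that there is one slowly oscillating periodic orbit for each value of the \emph{parameter} above $\pi/2$, and \citet{LN25} studied how the orbits for different parameters are nested. The hypercycle poses a different question, because it prescribes the \emph{period} and leaves the parameter unknown. We do not use the last three results.

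Section~\ref{sec:prelim} collects definitions and known facts. The main result is stated in Section~\ref{sec:main} and proved in Section~\ref{sec:proof}. Section~\ref{sec:appl} gives two applications, and Section~\ref{sec:disc} lists some remaining questions.

\section{Notations and preliminary results}\label{sec:prelim}

Throughout, $n\ge5$. Indices of vectors are taken modulo $n$, and $\one$ is the vector of ones. The state space of~\eqref{eq:hyper} is the open simplex
\[
\Delta:=\Big\{x\in\R^n \;\Big|\; x_i>0 \text{ for all } i,\ \sum_i x_i=1\Big\}.
\]
It contains a single equilibrium $\bar x$, at which $k_{i+1}\bar x_i$ does not depend on $i$. Periodic orbits are always non-trivial.

\subsection{The hypercycle}

Let $X_i:=k_{i+1}x_i/\sum_jk_{j+1}x_j$. The map $x\mapsto X$ is a diffeomorphism of $\Delta$. After the vector field is divided by the positive function $\sum_jk_{j+1}x_j$, it transforms~\eqref{eq:hyper} into the same system with all $k_i=1$. Limit sets and Floquet multipliers are preserved.

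\begin{Theorem}[\citealp{SSW79,HMS91}]\label{thm:HMS}
Every forward orbit of~\eqref{eq:hyper} in $\Delta$ has compact closure in $\Delta$. Its $\omega$-limit set is either $\{\bar x\}$ or a periodic orbit.
\end{Theorem}

\subsection{Cyclic sign variations}

For $v\in\R^n$, let $s^-(v)$ be the number of sign changes around the cycle $v_1,\dots,v_n$ after the zero entries are deleted, with $s^-(0):=0$. Let $s^+(v)$ be the largest number of sign changes around the cycle that can be obtained by replacing each zero entry by $\pm1$. Both numbers are even, $s^-$ is lower semi-continuous, and $s^+$ is upper semi-continuous. We call $v$ \emph{regular} if $s^-(v)=s^+(v)$. Equivalently, $v_i=0$ implies $v_{i-1}v_{i+1}<0$. Let
\[
\C:=\{v\in\R^n \mid s^-(v)\le2\}.
\]
We use two known properties \citep{MS90,BSZM20}.
\begin{enumerate}
\item[\textbf{(P1)}] If $v\not\equiv0$ solves $\dot v_i=c_i(t)v_{i-1}$, with continuous $c_i>0$, then $s^+(v(t))\le s^-(v(t_0))$ for all $t>t_0$. The same holds for $\dot v_i=c_i(t)v_{i+1}$.
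\item[\textbf{(P2)}] $\C$ is a cone of rank three: it is closed, it is invariant under multiplication by real scalars, and the largest dimension of a subspace contained in it is three. Its interior contains every $v$ with $s^+(v)\le2$.
\end{enumerate}

\begin{Theorem}[\citealp{FO91}, for the cone $\C$]\label{thm:FO}
Suppose that a matrix $G$ maps $\C\setminus\{0\}$ into the interior of $\C$. Then $\R^n=W^1\oplus W^2$, where $W^1,W^2$ are $G$-invariant, $\dim W^1=3$, $W^1\subset\C$, and $W^2\cap\C=\{0\}$. Every eigenvalue of $G|_{W^1}$ has larger modulus than every eigenvalue of $G|_{W^2}$.
\end{Theorem}

We call the three eigenvalues of $G|_{W^1}$ \emph{dominant}. By the theorem, a real eigenvector lies in $\C$ if and only if its eigenvalue is dominant, and in that case it lies in $W^1$.

\begin{Definition}
A vector $v$ is \emph{unimodal} if the vector of differences $(v_i-v_{i-1})_i$ belongs to~$\C$.
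\end{Definition}

In other words, the entries rise and fall at most once around the ring. An equivalent condition is that $v-c\one\in\C$ for all $c\in\R$. Unimodality is not affected by applying a strictly increasing function to all the entries.

\subsection{Wright's equation}

In logarithmic form, Wright's equation is
\begin{equation}\label{eq:wright}
\dot y(t)=\alpha\big(1-e^{y(t-1)}\big),\qquad\alpha>0 .
\end{equation}

\begin{Definition}
An \emph{$n$-wave} is an $n$-periodic solution of~\eqref{eq:wright}, for some $\alpha>0$, that has exactly two zeros per period and whose consecutive zeros are more than one time unit apart.
\end{Definition}

Thus an $n$-wave is a slowly oscillating periodic solution with minimal period $n$. Its zeros are simple. \citet{Wr55} proved that all solutions of~\eqref{eq:wright} tend to zero if $\alpha\le3/2$. Hence every $n$-wave has $\alpha>3/2$.

\section{Main result}\label{sec:main}

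Define
\[
\K:=\{x\in\Delta \mid (k_2x_1,k_3x_2,\dots,k_1x_n)\text{ is unimodal}\}.
\]

\begin{Theorem}\label{thm:main}
Let $n\ge5$ and $k_1,\dots,k_n>0$. The hypercycle~\eqref{eq:hyper} has a periodic orbit $\Gamma\subset\K$ with the following properties.
\begin{enumerate}
\item All $n-2$ non-trivial Floquet multipliers of $\Gamma$ have modulus smaller than one.
\item A solution in $\Delta\setminus\{\bar x\}$ converges to $\Gamma$ if and only if it belongs to $\K$ at some time $t\ge0$.
\item Every other periodic orbit in $\Delta$ has at least two Floquet multipliers of modulus larger than one.
\item The initial conditions in $\Delta$ whose solutions do not converge to $\Gamma$ form a relatively closed set, which is contained in a countable union of $C^1$ submanifolds of $\Delta$ of codimension at least two.
\end{enumerate}
In particular, $\Gamma$ is the only stable periodic orbit in $\Delta$, and its basin of attraction is open, dense and of full measure.
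\end{Theorem}

Intuitively, $\K$ consists of the states in which a single pulse travels around the ring. The theorem says that such a pulse has only one possible limiting shape, and that periodic patterns with several pulses are unstable. The next example shows that these patterns do occur, so $\Gamma$ need not be the only periodic orbit.

\begin{Example}
Let $n=10$ and $k_i=1$. The set $\{x\in\Delta \mid x_{i+5}=x_i\text{ for all }i\}$ is invariant. Up to scaling, the dynamics on it is the hypercycle with five species, so it contains a periodic orbit. This orbit has two pulses, and by Theorem~\ref{thm:main} it is unstable in $\Delta$.
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove two auxiliary results on $n$-waves. Proposition~\ref{prop:shape} bounds their shape, and Proposition~\ref{prop:adjoint} uses these bounds to exclude certain solutions of the adjoint equation. All the decimal constants come from evaluating elementary functions at the stated points. No differential equation is integrated numerically.

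\subsection{The shape of an $n$-wave}

\begin{Lemma}\label{lem:short}
Each interval on which an $n$-wave is positive has length smaller than two.
\end{Lemma}

\begin{proof}
Translate time so that $y>0$ on $(0,1+s)$ and $y<0$ on $(1+s,n)$, where $s>0$. Then $y$ increases on $[2+s-n,1]$ and decreases on $[1,2+s]$. Suppose that $s\ge1$. If $s\ge2$, then $y(2)-y(3)=\alpha\int_1^2(e^y-1)>y(2)$, which contradicts $y(3)\ge0$. So $s<2$. Hence $y$ increases on $[-1,1]$, and it is concave on $[0,2]$.

Let $H:=y(1)$. By concavity, $y(t)\ge Ht$ on $[0,1]$ and $y(t)\ge H(2-t)$ on $[1,2]$. Since $\alpha>3/2$, for $r\in[0,1]$ we have
\begin{equation}\label{eq:parabola}
0\le y(1+r)\le H-\alpha\int_0^r(e^{Ht}-1)\,dt\le H\big(1-\tfrac34r^2\big).
\end{equation}
Therefore $y(2.2)\le\frac H4-\frac32\int_1^{1.2}H(2-t)\,dt<0$, and so $s<1.2$.

Taking $r=1$ in~\eqref{eq:parabola} gives $\alpha(e^H-1-H)\le H^2$, and hence $\alpha(\frac12+\frac H6+\frac{H^2}{24})\le1$. It follows that $H<H_0:=2\sqrt2-2$. As $H/(\frac12+\frac H6+\frac{H^2}{24})$ increases on $[0,H_0]$, we also get $\alpha H\le\frac32H_0$. Thus $\alpha(e^H-1)\le H^2+\alpha H<1.93$. By~\eqref{eq:parabola} and convexity of the exponential,
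\[
D:=-y(2+s)=\alpha\int_s^{1+s}(e^y-1)\le\alpha\int_1^2(e^y-1)\le\tfrac34\alpha(e^H-1)<1.45 .
\]

Since $y$ decreases on $[s,2+s]$, it is convex on $[1+s,3+s]$. Let $Q:=-y(3+s)>0$. Convexity gives $-y(1+s+r)\ge Dr$ for $r\in[0,1]$, so
\[
D-Q\ge\tfrac32\int_0^1(1-e^{-Dr})\,dr\ge0.488D .
\]
For the last inequality, note that the integral is concave in $D$ and evaluate it at $D=1.45$. Hence $Q<0.75$ and $D\ge1.95Q$, and convexity gives $-y(2+s+r)\ge Q(1.95-0.95r)$. The trapezoid rule underestimates the integral of a concave function, so
\[
y(3.8+s)+Q\ge\tfrac32\int_0^{0.8}\big(1-e^{-Q(1.95-0.95r)}\big)dr\ge0.6\big(2-e^{-1.95Q}-e^{-1.19Q}\big).
\]
The right-hand side is concave in $Q$, vanishes at $Q=0$, and exceeds $0.81$ at $Q=0.75$. It is therefore larger than $Q$, and $y(3.8+s)>0$. This contradicts $1+s<3.8+s<5\le n$.
\end{proof}

From now on we translate every $n$-wave so that
\begin{equation}\label{eq:phase}
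y(1)=0,\qquad\dot y(1)<0 .
\end{equation}
By Lemma~\ref{lem:short}, the preceding zero is $-s$, with $0<s<1$. The wave increases on $[2-n,1-s]$ and decreases on $[1-s,2]$. Define the functions
\[
w:=e^y,\qquad a:=\alpha w,\qquad\rho(t):=\frac{w(t+1)}{w(t)},\qquad\mu(t_1,t_2):=\int_{t_1}^{t_2}a(t)\,dt,
\]
and the numbers
\begin{gather*}
b:=w(0)>1,\qquad p:=w(-1)<1,\qquad R:=b/p,\qquad E:=e^\alpha,\qquad D:=-y(2),\\
\delta_j:=\mu(j,j+1),\qquad\beta:=\delta_{-2},\qquad\varepsilon:=\delta_2+\dots+\delta_{n-3}.
\end{gather*}
Note that $w(j)<p$ for $2\le j\le n-2$. Integrating~\eqref{eq:wright} gives
\begin{equation}\label{eq:rho}
\log\rho(t)=\alpha-\mu(t-1,t),\qquad\dot\rho(t)=-\rho(t)\big(a(t)-a(t-1)\big).
\end{equation}
Hence $\rho$ decreases on $[3-n,0]\supseteq[-2,0]$, with $\rho(-1)=R$ and $\rho(0)=1/b$. Also, $\delta_j<\alpha$ for $1\le j\le n-3$, and
\begin{gather}
\alpha=\log R+\beta,\qquad\delta_{-1}=\alpha+\log b,\qquad n\alpha=\beta+\delta_{-1}+\delta_0+\delta_1+\varepsilon,\label{eq:ident}\\
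D=(n-3)\alpha-\delta_1-\varepsilon-\log p\ \ge\ 2\alpha-\delta_1-\delta_2 .\label{eq:depth}
\end{gather}

\begin{Lemma}\label{lem:basic}
Let $K:=\min\{b-1,D/\alpha\}$. Every $n$-wave satisfies
\begin{gather}
(1-1/E)\,p\le\beta\le p,\qquad R>1.64,\label{I1}\\
e^{-\varepsilon}(E-R)\le\alpha+\log b\le E-R,\label{I2}\\
\alpha+\log b+p+R\log(1-p)\le0,\label{I3}\\
\delta_0<R+1,\qquad\delta_0\le R-\frac1b+\beta\Big(\frac R4+\frac3{2b}\Big),\label{I4}\\
\delta_1\le\min\Big\{\frac1K,\frac{2\alpha}{2+\alpha K}\Big\}.\label{I5}
\end{gather}
If $K=D/\alpha$, then $\delta_1\le1$. If $\delta_1\le1.1$, then
\begin{equation}\label{I6}
\delta_2\le(1+\delta_1/3)\,w(3)<1,\qquad\delta_2e^{-\delta_2}\le(1+\delta_1/3)\,p/E .
\end{equation}
\end{Lemma}

\begin{proof}
We use the equation $\dot w(t)=a(t)(1-w(t-1))$. We also use the following consequence of Simpson's rule, valid for $z>0$:
\begin{equation}\label{eq:L}
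L(z):=\frac{z-1}{\log z}=\int_0^1z^r\,dr\le\frac{1+4\sqrt z+z}6\le\min\Big\{\frac{2+5z}6,\ \frac32+\frac z4\Big\}.
\end{equation}

On $[-2,-1]$ we have $w(t)\ge pe^{\alpha(t+1)}$ and $\dot w\ge a\,(1-w(-2))$. Integration gives $(1-1/E)p\le\beta\le\frac{p-w(-2)}{1-w(-2)}\le p$. Then $R=e^{\alpha-\beta}>e^{1/2}$, which proves~\eqref{I1}.

Next, $\delta_{-1}=\int_{-2}^{-1}\rho a$. For $t\in[-2,-1]$, the difference $\mu(t-1,t)-\mu(-2,t)$ lies in $[0,\delta_{-3}]\subseteq[0,\varepsilon]$. Since $\int_{-2}^{-1}Ee^{-\mu(-2,t)}a(t)\,dt=E-R$, \eqref{I2} follows from~\eqref{eq:rho}.

On $[-1,0]$ we have $w(t-1)\le w(t)/R\le p$. Therefore
\[
\delta_{-1}\le\int_p^b\frac{dv}{1-v/R}\le-R\log(1-p)-p,
\]
which is~\eqref{I3}.

By~\eqref{eq:rho}, $\delta_0=\int_{-1}^0\rho a=R-1/b+J$, where $J:=\int_{-1}^0\rho(t)a(t-1)\,dt$. Since $J\le\delta_0/R$, we get $\delta_0\le(R^2-1/p)/(R-1)<R+1$. The positive measure $(a(t)-a(t-1))\,dt$ on $[-1,0]$ has total mass $\log(Rb)$. With respect to this measure, $J$ is the integral of the product of the decreasing function $\rho(t)$ and the increasing function $1/(\rho(t-1)-1)$. Their integrals are $R-1/b$ and $\beta$, respectively. Chebyshev's integral inequality gives
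\[
J\le\frac{\beta(R-1/b)}{\log(Rb)}=\frac{\beta L(Rb)}b,
\]
and~\eqref{I4} follows from~\eqref{eq:L}.

On $[1,2]$ the function $-\dot y$ starts at $\alpha(b-1)$, first increases and then decreases, and has mean $D$. If $-\dot y(1+r)\ge\alpha(b-1)$, then its mean on $[1,1+r]$ is at least $\alpha(b-1)$. Otherwise its values on $[1,1+r]$ dominate those on $[1+r,2]$, and that mean is at least $D$. Thus $-y(1+r)\ge\alpha Kr$, and $\delta_1\le(1-e^{-\alpha K})/K$. This implies~\eqref{I5}, since $1-e^{-z}\le2z/(2+z)$ for $z\geq0$.

Suppose that $K=D/\alpha$. We have
\[
D\ge y(3)-y(2)+\log\rho(-2)-\log p\ge2\alpha-\delta_1-\beta-\log p\ge2\alpha-\delta_1-1 .
\]
Then~\eqref{I5} gives $(\delta_1-1)(2\alpha-\delta_1)\le0$, so $\delta_1\le1$.

Finally, $y$ is convex on $[2,3]$. With $z:=w(2)/w(3)=e^{\delta_1-\alpha}$, this gives
\[
\delta_2\le\alpha L(z)w(3)=\big(1-z+\delta_1L(z)\big)w(3).
\]
If $\delta_1\le1.1$, then the factor in parentheses is at most $1+\delta_1/3$ by~\eqref{eq:L}. Now~\eqref{I6} follows from $w(3)\le w(-2)\le p/R$ and $w(3)=w(4)e^{\delta_2}/E\le pe^{\delta_2}/E$.
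\end{proof}

The next result says that an $n$-wave has a high peak followed by a deep valley.

\begin{Proposition}\label{prop:shape}
Every $n$-wave satisfies:
\begin{enumerate}
\item[(i)] $R>5.7$, \ $b>2.66$, \ $\beta\le p<0.58$, \ $\varepsilon\le0.08$, \ and \ $\delta_1\le\max\{1/(b-1),\,0.52\}$;
\item[(ii)] if $n\ge6$, then $R\ge2.5n-6.15$ and $\delta_1\le1/2.2$;
\item[(iii)] $\delta_0\delta_1\cdots\delta_{n-1}<1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We improve the bounds in stages, using the following table. The function $\Theta$ is defined in Step~3, and its values are rounded down.
\[
\begin{array}{c|cc|cccc|cc}
\text{row}&R_*&R^*&\gamma&b_*&\delta_2^*&\delta_1^*&\Theta(R_*)&\Theta(R^*)\\\hline
1&1.64&4&0.776&1.5&0.51&1.10&1.72&1.64\\
2&4&5.2&0.825&2.15&0.18&0.87&1.70&1.08\\
3&5.2&5.7&0.875&2.52&0.12&0.66&1.14&0.83\\
4&5.7&&0.886&2.66&0.10&0.61&&
\end{array}
\]
We first show that
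\begin{equation}\label{eq:row}
1-1/E\ge\gamma,\qquad b>b_*,\qquad\delta_2\le\delta_2^*,\qquad\delta_1\le\delta_1^*
\end{equation}
holds for row 1 if $R\le4$, and for each of the other rows if $R\ge R_*$.

\step{1}{The first row.}
Let $R\le4$, so that $3/2<\alpha<2.4$. The bound on $1-1/E$ is immediate. Suppose that $b\le\alpha$. Then $pe^{-p}\le pe^{-\beta}=b/E\le\alpha e^{-\alpha}<0.335$, so $p<0.64$. In this range $-\log(1-p)\le p+0.94p^2$, and~\eqref{I3} gives $0<\log b\le p(0.94b-1)$. Hence $\log b\le0.64(0.94b-1)$. This is false at $b=1$ and at $b=2.4$, and by concavity it is false between them. So $b>\alpha$.

By Lemma~\ref{lem:basic}, either $\delta_1\le1$ or $\delta_1\le2\alpha/(2+\alpha(\alpha-1))\le1.1$. Now~\eqref{I6} gives $\delta_2<1$ and $\delta_2e^{-\delta_2}<0.306$, so $\delta_2\le0.51$.

\step{2}{The other rows.}
We treat rows $2,3,4$ in this order, and list the three numerical values together.

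By~\eqref{I2}, $E-\log E\ge R_*+\log b$. We use $b>1$ for row 2, and the preceding value of $b_*$ for rows 3 and 4. This gives $E>5.74,\ 8,\ 8.79$. The bound on $1-1/E$ follows, and $\alpha>1.74,\ 2.079,\ 2.17$.

By~\eqref{I1} and~\eqref{I3},
\begin{equation}\label{eq:h}
h(R,b):=\log(Rb)+(1+\gamma)\frac bR+R\log\Big(1-\frac bR\Big)\le0 .
\end{equation}
For $1\le b\le b_*$ and $R\ge R_*$, the function $h$ is concave in $b$. It is increasing in $R$, because $R_*\ge(1+\gamma)b_*$. Moreover $h(R_*,1)>0$, and $h(R_*,b_*)>0.04,\ 0.03,\ 0.01$. Hence $b>b_*$.

At this point we know that $\delta_1\le1,\ 0.87,\ 0.66$. For row 2 this follows from Lemma~\ref{lem:basic} and $b>2$, and otherwise it is the bound in the preceding row. Since
\begin{equation}\label{eq:pE}
p/E=pe^{-\beta}/R\le pe^{-\gamma p}/R\le e^{-\gamma}/R,
\end{equation}
\eqref{I6} gives $\delta_2e^{-\delta_2}<0.147,\ 0.104,\ 0.089$. Hence $\delta_2\le\delta_2^*$. Now~\eqref{eq:depth} gives $D/\alpha>1.32,\ 1.52,\ 1.649$, and $\delta_1\le1/K\le\delta_1^*$. This proves~\eqref{eq:row}.

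\step{3}{A lower bound for $R$.}
Suppose that $R\in[R_*,R^*]$ for one of the first three rows. By~\eqref{eq:ident}, and since $\delta_j<\alpha$ for $3\le j\le n-3$, we have $\delta_1+\delta_2\ge4\alpha-\beta-\log b-\delta_0$. Insert $\alpha=\log R+\beta$ and the second bound in~\eqref{I4}. The resulting coefficient of $\beta$ is $3-R/4-3/(2b)>0$, so we may replace $\beta$ by $\gamma p$. This yields
\[
\delta_1+\delta_2\ge F(R,p):=3\log R-R-\frac{3\gamma}{2R}+Ap-\log p+\frac1{Rp},\qquad A:=\gamma\Big(3-\frac R4\Big).
\]
For the given $p$, the function $F(\cdot,p)$ is concave on $[R_*,R^*]$, because $1/p-3\gamma/2\le R^*/b_*\le3R_*/2$ in rows 2 and 3, and $1/p-3\gamma/2\le8/3-1.164<3R_*/2$ in row 1. Its minimum is thus attained at an endpoint. Minimizing over $p>0$ gives
\[
F(R,p)\ge\Theta(R):=3\log R-R-\frac{3\gamma}{2R}+q+\log\frac{2A}{1+q},\qquad q:=\sqrt{1+4A/R}.
\]
In each of the three rows, both $\Theta(R_*)$ and $\Theta(R^*)$ exceed $\delta_1^*+\delta_2^*$. This is a contradiction. Hence $R>5.7$, and row 4 applies.

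\step{4}{The remaining bounds.}
If $n\ge6$, then $w(t-1)\le w(-3)\le R^{-2}$ for $t\in[3,n-2]$. So for all $n\geq 5$ we have $\mu(3,n-2)\le1.04\,(w(-2)-w(3))$. Together with~\eqref{I6} and $\delta_1\le0.61$, this gives $\varepsilon\le1.204\,w(-2)<1$. As $w(-2)=pe^{\delta_{-3}}/E$, \eqref{eq:pE} yields
\begin{equation}\label{eq:eps}
\varepsilon e^{-\varepsilon}\le1.204\,pe^{-0.886p}/R .
\end{equation}
Thus $\varepsilon\le0.1$, and~\eqref{I2} implies that
\[
0.904R(e^\beta-1)-2\log R-\beta-\log p\le0 .
\]
The left-hand side increases in $\beta$, so we may replace $\beta$ by $0.886p$. The resulting function increases in both variables on the region $R\ge5.7$, $p\ge0.58$, and exceeds $0.01$ at the corner. Hence $p<0.58$.

Now~\eqref{eq:eps} gives $\varepsilon e^{-\varepsilon}\le0.418/R$, so $\varepsilon\le0.08$ and $\varepsilon R\le0.453$. It follows that
\begin{equation}\label{eq:small}
\delta_1+\varepsilon+\log p\le0.15 .
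\end{equation}
By~\eqref{eq:depth}, $D/\alpha\ge n-3.07$, and~\eqref{I5} completes the proof of~(i).

Since $\beta+\delta_{-1}=2\alpha+\log p$, combining~\eqref{eq:ident}, \eqref{I4} and~\eqref{eq:small} gives $R\ge(n-2)\alpha-1.15$. Let $n\ge6$. Then~\eqref{I2} gives $e^\alpha\ge5\alpha-0.18$. This is false at $\alpha=2.17$ and at $\alpha=2.5$, and by convexity it is false between them. So $\alpha>2.5$ and $R\ge2.5n-6.15>8.8$. As $h(8.8,3.2)>0.04$, the argument following~\eqref{eq:h} gives $b>3.2$. Hence $K\ge2.2$, which proves~(ii).

Finally, $\delta_0\delta_2\cdots\delta_{n-3}\le(R+1)\varepsilon<0.54$. We also have $R\beta\le\int_{-2}^{-1}\rho a=\delta_{-1}$ and $\delta_{-1}=2\log R+\beta+\log p\le2\log R+0.04$. Therefore
\[
\beta\delta_{-1}\le(2\log R+0.04)^2/R\le16e^{-1.98}<2.21 .
\]
The product in~(iii) is smaller than $0.54\cdot2.21\cdot0.61<1$.
\end{proof}

\subsection{The adjoint equation}

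\begin{Proposition}\label{prop:adjoint}
Let $y$ be an $n$-wave satisfying~\eqref{eq:phase}, and let $\theta\in[-1,1]\setminus\{0\}$. Suppose that $Z\in C^1(\R)$ satisfies
\begin{equation}\label{eq:adj}
\dot Z(t)=\theta\,a(t+1)Z(t+1),\qquad Z(t)=\theta^nZ(t+n),
\end{equation}
that the vector $(\theta^jZ(j))_{j=0}^{n-1}$ belongs to $\C$, and that
\begin{equation}\label{eq:orth}
\sum_{j=0}^{n-1}\theta^jZ(j)\big(w(j)-c\big)=0\quad\text{for all }c\in\R .
\end{equation}
Then $Z\equiv0$.
\end{Proposition}

The idea is that $Z$ keeps one sign over the peak of $w$ and the valley that follows it, and $|Z|$ cannot grow much in the valley. The peak then carries too much weight for~\eqref{eq:orth} to hold.

\begin{proof}
Assume that $Z\not\equiv0$.

\step{1}{The zeros of $Z$.}
Let $N_j:=\max_{[j,j+1]}|Z|$. If $Z$ has a zero in every interval $[j,j+1]$, then $N_j\le|\theta|\delta_{j+1}N_{j+1}$ for all $j$. Hence $N_j\le\delta_0\cdots\delta_{n-1}N_j$, contrary to Proposition~\ref{prop:shape}(iii). So we may assume that $Z>0$ on some interval $[j,j+1]$.

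If $\theta<0$, then backward integration shows that $Z>0$ on $(-\infty,j+1]$. By~\eqref{eq:adj}, $n$ is even and $Z>0$ on $\R$. The vector $(\theta^jZ(j))_j$ then has $n$ sign variations, which is impossible. Thus $0<\theta\le1$, and the sign of $Z$ is $n$-periodic.

By~\eqref{eq:orth}, $\sum_j\theta^jZ(j)=0$, so $Z$ has zeros. If $Z(t')=0$ and $Z\ne0$ on $(t',t'+1]$, then $\dot Z\neq0$ on $(t'-1,t']$. In that case $t'$ is a simple zero and $Z\ne0$ on $[t'-1,t')$. We apply this repeatedly, starting from the last zero before $j$. It follows that all zeros are simple and more than one unit apart. Each interval between consecutive zeros contains an integer, and the vector of samples is in $\C$. Hence there are exactly two zeros per period.

Let $t_0$ be the last zero in $(-\infty,-1]$, and let $t_1>-1$ be the next zero. Choose the sign of $Z$ so that $Z>0$ on $(t_0,t_1)$ and $\zeta:=-Z>0$ on $I:=(t_1,t_0+n)$. By~\eqref{eq:adj}, $\zeta$ increases on $[t_1,t_0+n-1]$ and decreases on $[t_0+n-1,t_0+n]$.

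\step{2}{The growth of $\zeta$ in the valley.}
Let $m_j$ be the supremum of $\zeta$ on $I\cap(-\infty,j]$, with $m_j:=0$ if this set is empty. Define
\[
\beta^*:=\mu\big(-2,\max\{t_0,-2\}\big)\le\beta,\qquad\kappa:=1-\frac{\varepsilon}{1-\beta^*}.
\]
Integrating~\eqref{eq:adj} over the part of $[j-1,j]\cap I$ where $\zeta$ increases gives
\[
m_j-m_{j-1}\le\delta_jm_{j+1}.
\]
For $j=n-2$, the factor $\delta_j$ can be replaced by $\beta^*$. Since $m_{n-1}=m_{n-2}>0$, we obtain in turn
\begin{equation}\label{eq:growth}
m_{n-2}\le\frac{m_{n-3}}{1-\beta^*},\qquad m_1\ge m_{n-3}-\varepsilon m_{n-2}\ge\kappa m_{n-3},\qquad m_0\ge\Big(1-\frac{\delta_1}\kappa\Big)m_1 .
\end{equation}
By Proposition~\ref{prop:shape}, $\kappa>0.809$ and $\delta_1<0.603$. Thus $m_0\ge m_1/4>0$. Consequently $t_1<0$, $t_0<-1$, and $0\in I$.

If $t_0+n\le2$, then all the terms in~\eqref{eq:orth} with $c=1$ are non-positive, and the term with $j=0$ is negative. Hence $t_0+n>2$. It follows that $\zeta(0)=m_0$ and $\zeta(1)=m_1$.

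\step{3}{A better bound for $\beta^*$.}
We claim that $\beta^*\le0.21$. We may assume that $t_0>-2$, so that $0,1,\dots,n-2\in I$. Then~\eqref{eq:orth} with $c=0$ gives $\theta^{-1}pZ(-1)\ge bm_0+\theta m_1$, and so
\begin{equation}\label{eq:low}
Z(-1)\ge\theta^2(bm_0+m_1)/p .
\end{equation}

Let $g(t):=\mu(t,0)$. By~\eqref{eq:rho}, $\rho\le e^g/b$ on $[-1,0]$. For $t\in[t_0+1,t_1]\subset(-1,0)$, we therefore have
\[
Z(t)=\theta\int_{t+1}^{t_1+1}a\zeta\le\theta m_1\int_t^0\rho a\le\theta m_1e^{g(t)}/b .
\]
Since $Z<0$ on $(t_1,0]$, a second integration gives
\[
Z(-1)=\theta\int_{t_0+1}^0aZ\le\theta\int_{t_0+1}^{t_1}aZ\le\theta^2m_1e^{g(t_0+1)}/b .
\]
Comparing this with~\eqref{eq:low} yields $e^{g(t_0+1)}\ge Rb\,(m_0/m_1+1/b)$. Recall that $\delta_{-1}=\beta+\log(Rb)$ and $1/b=1/(Rp)\ge1.7/R$. Thus
\[
R\beta^*\le\int_{-2}^{t_0}\rho a=\delta_{-1}-g(t_0+1)\le0.58-\log(0.25+1.7/R).
\]
The function $r\mapsto r\,(0.58-\log(0.25+1.7r))$ increases on $[0,1/5.7]$, and is smaller than $0.21$ at the right endpoint. This proves the claim. It follows that $1/\kappa\le1.113$.

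\step{4}{The contradiction.}
Taking $c=p$ in~\eqref{eq:orth} gives
\[
(b-p)m_0+\theta(1-p)m_1=\sum_{j=2}^{n-2}\theta^j\zeta(j)\big(p-w(j)\big)\le\theta p\big((n-4)m_{n-3}+m_{n-2}\big).
\]
We divide by $\theta pm_1$ and use $\theta\le1$, \eqref{eq:growth} and Step~3. This gives
\begin{equation}\label{eq:final}
(R-1)(1-1.113\,\delta_1)+\frac1p-1\ \le\ 1.113\Big(n-4+\frac1{0.79}\Big)<1.113\,n-3.04 .
\end{equation}
Proposition~\ref{prop:shape} contradicts this in each of the following cases.
\begin{itemize}
\item If $n\ge6$, then the left-hand side is at least $0.49(2.5n-7.15)+0.72>1.225n-2.79$.
\item If $n=5$ and $b>2.9$, then $\delta_1\le0.527$. The left-hand side exceeds $2.66$, whereas the right-hand side is $2.525$.
\item If $n=5$ and $b\le2.9$, then $\delta_1\le1/(b-1)$, and the left-hand side is at least
\[
4.7\Big(1-\frac{1.113}{b-1}\Big)+\frac{5.7}b-1 .
\]
This expression increases on $[2.66,2.9]$ and exceeds $2.69$ at $b=2.66$.\qedhere
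\end{itemize}
\end{proof}

\subsection{From waves to the hypercycle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:prelim}, we may assume that all $k_i=1$. Then $\bar x=\one/n$, and $\K$ is the set of unimodal vectors in $\Delta$.

\step{1}{Solutions in $\K\setminus\{\bar x\}$ converge to periodic orbits.}
This step adapts the argument of \citet{KGM25}. Let $d_i:=\log(x_i/x_{i-1})$. The map $x\mapsto d$ is a diffeomorphism from $\Delta$ onto the hyperplane $\sum_id_i=0$. It sends $\bar x$ to $0$, and $\K$ to the intersection $\C_0$ of $\C$ with this hyperplane. We have
\[
\dot d_i=x_{i-1}-x_{i-2}=c_i(d)\,d_{i-1},
\]
where $c_i>0$ is the logarithmic mean of $x_{i-1}$ and $x_{i-2}$. By (P1), $\K$ is forward invariant, and solutions that start in $\K\setminus\{\bar x\}$ lie in the interior of $\K$ for $t>0$.

Let $\lambda:=e^{2\pi\mathrm i/n}$ and $\xi(d):=\sum_j\lambda^jd_j$. If $d\in\C_0\setminus\{0\}$, then the ring splits into two arcs, with $d\ge0$ on one and $d\le0$ on the other. There is a trigonometric polynomial $\varphi$ of degree one such that $\varphi(2\pi j/n)$ is positive on the first arc and negative on the second. Then $\sum_j\varphi(2\pi j/n)d_j>0$, and hence $\xi(d)\ne0$. By compactness and homogeneity, $|d|\le C|\xi(d)|$ on $\C_0$ for some constant $C$.

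Since $c_i(0)=1/n$, we have $\dot\xi=\lambda\xi/n+O(|d|^2)$. On $\C_0$ this gives
\[
\frac{d}{dt}|\xi|^2=\frac2n\cos\Big(\frac{2\pi}n\Big)|\xi|^2+O(|\xi|^3).
\]
The cosine is positive, because $n\ge5$. So there is $\eta>0$ such that $|\xi(t)|\ge\min\{|\xi(0)|,\eta\}$ along all solutions in $\K$. By Theorem~\ref{thm:HMS}, every solution in $\K\setminus\{\bar x\}$ converges to a periodic orbit contained in $\K$. Note also that the Jacobian at $\bar x$ has the two unstable eigenvalues $\lambda^{\pm1}/n$.

\step{2}{Periodic orbits outside $\K$ are unstable.}
Consider the system
\begin{equation}\label{eq:lift}
\frac{du_i}{d\tau}=w_{i-1}-1,\qquad w_i:=e^{u_i}.
\end{equation}
In the variables $S:=\sum_iw_i$ and $x_i:=w_i/S$, with $dt=S\,d\tau$, it consists of~\eqref{eq:hyper} and the equation $\dot S=\Phi(x)S-1$. Along a periodic solution $x(t)$, the latter equation has exactly one periodic solution, namely
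\[
S(t)=\int_t^\infty\exp\Big(-\int_t^r\Phi(x(r'))\,dr'\Big)dr>0 .
\]
Thus every periodic orbit $O$ of~\eqref{eq:hyper} lifts to a unique periodic orbit $u(\tau)$ of~\eqref{eq:lift}. Let $T$ be the minimal period of $u$. The Floquet multipliers of the lift are those of $O$, together with $\exp\oint\Phi\,dt=\exp\oint dt/S=e^T$.

Let $\Psi(\tau)$, with $\Psi(0)=I_n$, be the fundamental matrix of the variational equation
\begin{equation}\label{eq:var}
dv_i/d\tau=w_{i-1}(\tau)\,v_{i-1}.
\end{equation}
Direct substitution shows that~\eqref{eq:var} has the solutions
\[
U_i(\tau):=w_{i-1}(\tau)-1,\qquad V_i(\tau):=e^\tau w_{i-1}(\tau).
\]
By (P1) and (P2), Theorem~\ref{thm:FO} applies to $\Psi(T)$. The eigenvector $V(0)$ is positive, so it lies in $W^1$. If the eigenvalue $1$ is dominant, then $U(0)\in W^1$ as well. In that case $(w_i(0)-c)_i\in\C$ for all $c$, and so $O\subset\K$.

Hence, if $O\not\subset\K$, all three dominant eigenvalues have modulus larger than one. At least two of them are multipliers of $O$.

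\step{3}{Periodic orbits in $\K$ are rotating waves.}
Let $v\not\equiv0$ be the difference of two periodic or constant solutions of~\eqref{eq:lift}. Then (P1) applies to $v$. There are times $\tau_k\to\infty$ such that $v(\cdot+\tau_k)\to v$ pointwise. Therefore
\[
s^+(v(\tau))\le s^-(v(\tau-1))\le\liminf_{k\to\infty}s^-(v(\tau-1+\tau_k))\le s^-(v(\tau)).
\]
So $v(\tau)$ is regular for all $\tau$. In particular, two neighboring entries of $v$ never vanish together.

Let $u$ be the lift of a periodic orbit $O\subset\K$, and let $C_i$ be the planar curve traced by $(u_i,u_{i-1})$. Comparing $u$ with its time translates and with the zero solution shows that $C_i$ is a Jordan curve, is traversed once per period, and avoids the origin. The function $u_i$ has zeros, since $\int_0^T(w_i-1)\,d\tau=0$. At each zero its derivative has the sign of $u_{i-1}$, so all crossings of the axis $u_i=0$ turn around the origin in the same direction. A Jordan curve has winding number $0$ or $\pm1$. Hence $C_i$ surrounds the origin, and $u_i$ has exactly two zeros per period.

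The shifted vector $(u_{i+1})_i$ also solves~\eqref{eq:lift}. Suppose that it is not a time translate of $u$. Then $C_i$ and $C_{i+1}$ are disjoint, and hence nested, for all $i$. With $M_i:=\max u_i$, the numbers $M_{i+1}-M_i$ and $M_i-M_{i-1}$ are then non-zero and have the same sign. This is impossible on a ring. So there is $\alpha\in[0,T)$ such that
\begin{equation}\label{eq:rot}
u_{i-1}(\tau)=u_i(\tau+\alpha)\quad\text{for all }i\text{ and }\tau .
\end{equation}

Choose the time origin so that $u_0>0$ on $(0,\ell)$ and $u_0<0$ on $(\ell,T)$. Regularity of $u(0)$ gives $u_0(\alpha)=u_{-1}(0)>0$ and $u_0(-\alpha)=u_1(0)<0$. Thus $0<\alpha<\min\{\ell,T-\ell\}$. It follows that $u_iu_{i-1}<0$ for a total time $2\alpha$ in each period. On the other hand, $s^-(u(\tau))$ is constant by regularity, is positive at $\tau=0$, and is at most two because $O\subset\K$. Integrating it over a period gives $2T=2n\alpha$, that is, $\alpha=T/n$.

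Consequently $y(t):=u_0(-\alpha t)$ is an $n$-wave with parameter $\alpha$, and $u_j(-\alpha t)=y(t+j)$. We now shift the time origin so that~\eqref{eq:phase} holds.

\step{4}{Periodic orbits in $\K$ are linearly stable.}
Let $(\Pi v)_i:=v_{i+1}$ and $G:=\Pi\Psi(\alpha)$. By~\eqref{eq:rot}, if $v(\tau)$ solves~\eqref{eq:var}, then so does $\Pi v(\tau+\alpha)$. Therefore
\[
G^n=\Psi(T),\qquad GU(0)=U(0),\qquad GV(0)=e^\alpha V(0).
\]
Theorem~\ref{thm:FO} applies to $G$, and $U(0),V(0)\in\C$. So the dominant eigenvalues of $G$ are $e^\alpha$, $1$ and a real number $\nu$, and the other eigenvalues have modulus smaller than one. By Step~2, it is enough to show that $|\nu|<1$.

Suppose that $|\nu|\ge1$, and let $\theta:=1/\nu$. The number $\nu$ is an eigenvalue of the map induced by $G$ on $\R^n/\operatorname{span}\{U(0),V(0)\}$. Hence $G^\top$ has a real eigenvector $z(0)$ with eigenvalue $\nu$ that is orthogonal to $U(0)$ and $V(0)$. That is,
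\begin{equation}\label{eq:zorth}
\sum_jz_{j+1}(0)=0,\qquad\sum_jz_{j+1}(0)\,w_j(0)=0 .
\end{equation}
Extend it to a solution of the adjoint system $dz_i/d\tau=-w_i(\tau)z_{i+1}$. The matrix $\Psi(\alpha)^\top$ propagates solutions of this system backward from time $\alpha$ to time $0$, and in backward time (P1) applies. So Theorem~\ref{thm:FO} applies to $G^\top$. Since $\nu$ is dominant, $z(0)\in\C$.

The eigenvector equation reads $z_{i+1}(\alpha)=\theta z_i(0)$. By~\eqref{eq:rot} and uniqueness of solutions, $z_{i+1}(\tau+\alpha)=\theta z_i(\tau)$ for all $\tau$. Define $Z(t):=z_1(-\alpha t)$. Then
\[
z_{j+1}(-\alpha t)=\theta^jZ(t+j)\quad\text{for all integers }j\ge0 .
\]
Hence $Z\not\equiv0$ satisfies~\eqref{eq:adj}, its vector of samples is $z(0)\in\C$, and~\eqref{eq:zorth} is equivalent to~\eqref{eq:orth}. This contradicts Proposition~\ref{prop:adjoint}. Thus all the non-trivial multipliers of $O$ have modulus smaller than one.

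\step{5}{Uniqueness and the basin of attraction.}
The set $\C_0\setminus\{0\}$ is connected. Indeed, it is the union, over the non-empty proper arcs $B$ of the ring, of the convex sets
\[
P_B:=\Big\{d\ne0 \;\Big|\; \sum_id_i=0,\ d\ge0\text{ on }B,\ d\le0\text{ off }B\Big\}.
\]
The set $P_B$ meets $P_{\{i\}}$ whenever $i\in B$, and in particular $P_{\{i,i+1\}}$ links $P_{\{i\}}$ to $P_{\{i+1\}}$.

By Steps 1 and 4, the connected set $\K\setminus\{\bar x\}$ is covered by the basins of the periodic orbits in $\K$, and these basins are open and disjoint. So $\K$ contains exactly one periodic orbit $\Gamma$, and $\Gamma$ attracts all of $\K\setminus\{\bar x\}$. By Step~1, $\Gamma$ lies in the interior of $\K$, so every solution that converges to $\Gamma$ enters $\K$. Together with Steps 2 and 4, this proves assertions 1--3.

Let $\mathcal O$ be the family consisting of $\{\bar x\}$ and all periodic orbits other than $\Gamma$. Each $O\in\mathcal O$ has at least two unstable directions. By the center-stable manifold theorem \citep{Ke67}, $O$ has an open neighborhood $\mathcal N_O$ such that the points whose forward orbits stay in $\mathcal N_O$ lie in countably many $C^1$ submanifolds of codimension at least two.

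The non-empty compact subsets of $\Delta$ form a separable space in the Hausdorff metric, and those contained in a given $\mathcal N_O$ form an open set. By Lindel\"of's theorem, there are $O_1,O_2,\ldots\in\mathcal O$ such that every member of $\mathcal O$ is contained in some $\mathcal N_{O_k}$. By Theorem~\ref{thm:HMS}, a solution that does not converge to $\Gamma$ stays in some $\mathcal N_{O_k}$ from some integer time onward. The time-one map is a diffeomorphism of $\Delta$, and the basin of $\Gamma$ is open. Assertion~4 follows.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Onset and form of the oscillation}

Membership in $\K$ can be checked directly from the initial condition. For example, Theorem~\ref{thm:main} determines the response of the equilibrium to a local perturbation of any size.

\begin{Corollary}
Let $x(0)\ne\bar x$ be obtained from $\bar x$ by multiplying the concentrations of two neighboring species by arbitrary positive factors and normalizing. Then $x(t)$ converges to $\Gamma$. If all the $k_i$ are equal and $\Gamma$ has minimal period $P$, then $x_{i+1}(t)=x_i(t-P/n)$ along $\Gamma$.
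\end{Corollary}

\begin{proof}
At most three of the differences $k_{i+1}x_i(0)-k_ix_{i-1}(0)$ are non-zero, so $x(0)\in\K$. For the second claim, \eqref{eq:rot} shows that $S$ is $\alpha$-periodic in $\tau$. A shift by $\alpha=T/n$ in $\tau$ is therefore a shift by $P/n$ in $t$.
\end{proof}

\subsection{Prescribed periods in Wright's equation}

\citet{Nu77} showed that every number larger than four is the period of a slowly oscillating solution of~\eqref{eq:wright} for some $\alpha$. For integer periods we obtain uniqueness.

\begin{Corollary}\label{cor:wright}
For every integer $n\ge5$ there is exactly one $\alpha>0$ for which~\eqref{eq:wright} has a slowly oscillating periodic solution with minimal period $n$. This solution is unique up to time translation.
\end{Corollary}

\begin{proof}
An $n$-wave exists by Step~3 in the proof of Theorem~\ref{thm:main}. Conversely, let $y$ be an $n$-wave with parameter $\alpha$. Then $u_i(\tau):=y(i-\tau/\alpha)$ solves~\eqref{eq:lift} and has minimal period $n\alpha$. Since $y$ rises and falls once per period, $u(\tau)$ is unimodal. Since $y$ is not $1$-periodic, $u$ does not project to $\bar x$. So $u$ projects to a periodic orbit in $\K$, which must be $\Gamma$. The lift of $\Gamma$ is unique, and it determines both $n\alpha$ and $y$, up to translation.
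\end{proof}

\section{Discussion}\label{sec:disc}

We showed that a hypercycle with at least five species has a single stable oscillation, which is reached from almost every positive initial condition. Together with the classical result for $n\le4$, this determines the typical long-term behavior of~\eqref{eq:hyper} for every length and all rate constants.

Some questions remain. We did not classify the unstable periodic orbits. We also did not treat the more general growth laws allowed by \citet{HMS91}, since the explicit solution $V$ of the variational equation comes from the homogeneity of the kinetics. Finally, Corollary~\ref{cor:wright} suggests that the period of the slowly oscillating solution of Wright's equation is strictly increasing in $\alpha$. Our argument does not prove this, because the orthogonality relations~\eqref{eq:orth} use the fact that the period is an integer.

\end{document}
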